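# A stability barrier for reconstructions from computed shocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine whether high-order accuracy can be stably recovered from a spectral viscosity approximation of a nonlinear conservation law after shocks have formed, a question that goes back to Lax. For systems the answer is no. We exhibit a strictly hyperbolic $2\times2$ system with quadratic flux for which any post-processor, linear or nonlinear, that is even first-order accurate in the number of modes $N$ must amplify perturbations by a factor $\exp(cN^\gamma)$, where $\gamma>0$. For a convex scalar law the answer is yes. A least-squares procedure with bounded amplification recovers the whole solution, shock positions included, faster than any power of $N$. The main step in both proofs is an estimate for the domain of dependence of the computed solution which remains valid inside shock layers. Finally, we prove spectral accuracy along smooth characteristics for scalar laws with arbitrary analytic flux in any dimension.

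## 1 Introduction

The entropy solution of a periodic conservation law
$$
\partial_tu+\operatorname{div}f(u)=0,\qquad u(\cdot,0)=u_0, \tag{1.1}
$$
generally develops shocks, however smooth $u_0$ may be. A Fourier method approximates it by a trigonometric polynomial $u_N$ of degree $N$, which cannot converge uniformly. Restoring the lost accuracy by post-processing $u_N$ has been a principal motivation for work on the Gibbs phenomenon [13].

When the Fourier coefficients are exact, the limits of post-processing are known. Adcock, Hansen & Shadrin [3], following Platte, Trefethen & Kuijlaars [20], proved that stable reconstructions of analytic, nonperiodic functions converge no faster than root-exponentially. Polynomial least squares attains this rate [2, 16]. In a shock calculation, however, the coefficients are themselves in error. Lax [17] argued that a high-order scheme should nonetheless retain high-order information about the solution. In this paper we settle whether this is so for Tadmor's spectral viscosity method [25].

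Our main result, Theorem 4.1, is that for systems it is not. We construct two smooth initial states whose computed solutions at a time $T$ agree to within $\exp(-cN^\gamma)$ everywhere, including the shock layer. The exact solutions, on the other hand, differ by a multiple of the viscosity $\epsilon\gg1/N$. Thus the barrier for stable reconstruction drops from root-exponential convergence to less than first order. The example is the Burgers model of a shock passing through a passive tracer.

Two equations are the fewest for which this mechanism can operate with a convex flux. Theorem 5.1 shows that for one convex law in one dimension, the smooth pieces and the shock positions can all be recovered stably with error $\exp(-cN^{\gamma'})$, $\gamma'>0$. The procedure uses neither the flux nor the initial data. We also prove that Gegenbauer reconstruction succeeds, as Shu & Wong observed numerically [23]. In the last section we treat scalar laws in any dimension, without convexity, and obtain the error $\exp(-cN^\gamma)$ on every characteristic that has not met a singularity.

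## 2 Spectral shock capturing and its accuracy

For linear equations with discontinuous data, a duality argument shows that smooth moments of the numerical solution are highly accurate. Point values can then be extracted by filtering [1, 18, 19]. For nonlinear equations the plain Fourier method is spectrally accurate while the solution is smooth, and fails afterwards [4].

Spectral viscosity restores convergence by damping only the high modes [25]. Chen, Du & Tadmor [6] proved convergence for multidimensional scalar laws. Error estimates are given there and by Schochet [21] and Tadmor [26], but all these rates are algebraic, and of low order. Experiments are more encouraging. Shu & Wong [23] found for Burgers' equation that post-processing gives accurate point values even though the moments are inaccurate. See also Gelb & Tadmor [12].

For systems, computations and model analyses show that shock-capturing schemes commit first-order errors downstream of a shock [5, 9, 10]. This is the effect we exploit. By itself it does not answer Lax's question, since the unprocessed output is inaccurate in the linear case as well. One must show that the error cannot be identified from the output.

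We now define the method. Fix $\alpha\in(0,1)$, and let $\mathcal G$ be the Gevrey class of functions with $|\partial^\nu g|\le C^{|\nu|+1}(\nu!)^{1/\alpha}$. A subset is *bounded* if one $C$ serves for all its members. This class contains cutoff functions and is closed under products, composition and the inverse function theorem. A periodic $g$ belongs to it exactly when $|\hat g_k|\le Ce^{-c|k|^\alpha}$.

Let $\omega\in\mathcal G$ be even, with $0\le\omega\le1$, $\omega=1$ for $|\xi|\le\frac12$ and $\omega=0$ for $|\xi|\ge1$. On the torus $\mathbb T^d$, let $R$ be the Fourier multiplier $\omega(k/m)$, and let $\mathcal F_N$ be the projection onto the modes $\max_i|k_i|\le N$. The spectral viscosity approximation solves
$$
\partial_tu_N+\operatorname{div}\mathcal F_Nf(u_N)=\epsilon\Delta(I-R)u_N,\qquad u_N(\cdot,0)=Ru_0, \tag{2.1}
$$
componentwise in the case of a system. We use the standard parameter range
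$$
\epsilon=N^{-\theta},\qquad m=N^\beta,\qquad 0<2\beta<\theta<1,
$$
so that $\epsilon m^2\to0$. Fix $\gamma>0$ with $\gamma\le\alpha\beta$ and $\gamma<1-\theta$, and set
$$
\Lambda=N^\gamma .
$$
Any $\gamma<\frac13$ is possible for suitable parameters. Throughout, $f$ is real analytic, time is restricted to a fixed bounded interval, $N$ is large, and $c,C>0$ do not depend on $N$.

We call a quantity *negligible* if it is uniformly $O(e^{-c\Lambda})$, and write $A\approx B$ if $A-B$ is negligible. Three elementary facts will be used repeatedly.

1. For $g$ in a bounded subset of $\mathcal G$, the function $(I-R)g$ and each of its derivatives are negligible.
2. By Poisson summation, the kernel $K$ of $R$ satisfies
$$
|\nabla^jK(y)|\le Cm^{d+j}e^{-c(m|y|)^\alpha},\qquad y\in[-\pi,\pi]^d,\quad j=0,1,2. \tag{2.2}
$$
In particular $\|\nabla^jRg\|_\infty\le Cm^j\|g\|_\infty$.
3. If $|g|\le\delta\le C$ and $|g''|\le N^C$ on an interval of fixed length, then $|g'|\le CN^C\sqrt\delta$ there. Hence negligible functions with polynomially bounded second derivatives have negligible first derivatives.

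## 3 Domain of dependence of the computed solution

The operators $\mathcal F_N$ and $R$ are nonlocal, so an error made at a shock is felt everywhere at once. In this section we bound that influence for scalar laws. For a vector $b$, write
$$
\mathcal L_b=\partial_t+b\cdot\nabla-\epsilon\Delta,\qquad \mathcal M_b=\mathcal L_b+\epsilon\Delta R .
$$
Since $\epsilon\Delta R$ has norm $o(1)$ on $L^\infty$, the maximum principle gives
$$
\|E(t)\|_\infty\le2\big(\|E(0)\|_\infty+t\sup|\mathcal M_bE|\big) \tag{3.1}
$$
for every smooth periodic $E$ and every field $b(x,t)$.

We first dispose of $\mathcal F_N$. The next lemma is an exponential version of the truncation estimate in [6]. Its proof uses complex translations, as in [14].

**Lemma 3.1.** *Let $u_0$ be continuous. Then $\|u_N\|_\infty\le\|u_0\|_\infty+o(1)$, and $u_N$ is uniformly bounded on the strip $|\operatorname{Im}x|\le\tau$, where $\tau=c\epsilon/\log^{2d}N$. Moreover, $(I-\mathcal F_N)f(u_N)$ and its gradient are negligible.*

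*Proof.* Let $M=\|u_0\|_\infty+1$. Choose $\eta>0$ so that $f$ is holomorphic and bounded on the complex $3\eta$-neighbourhood of $[-M,M]$. We work on the maximal time interval on which $\|u_N\|_\infty\le M$.

For a real vector $a$ with $|a|\le1$, put $z(x,s)=u_N(x+isa,t_0+s)$. While all these functions take values in the above neighbourhood, they satisfy
$$
z_s=\epsilon\Delta z+\operatorname{div}\big(iaz-\mathcal F_Nf(z)\big)-\epsilon\Delta Rz .
$$
The norm of $\mathcal F_N$ on $L^\infty$ is $O(\log^dN)$. Duhamel's formula therefore gives
$$
\|z(s)-e^{\epsilon s\Delta}z(0)\|_\infty\le C\big(\sqrt{s/\epsilon}\,\log^dN+s\big)\le\eta,\qquad s\le\tau, \tag{3.2}
$$
if the constant in $\tau$ is small. The heat semigroup preserves convex sets of values, so by continuity $z$ stays within $2\eta$ of $[-M,M]$. This controls $u_N$ on the strip for $t\ge\tau$. For $t\le\tau$, apply the same argument to $u_N(x+i\tau a,s)$, whose initial values are within $Cm\tau=o(1)$ of $[-M,M]$.

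It follows that the Fourier coefficients of $f(u_N)$ are $O(e^{-\tau|k|})$. Since $\tau N\ge\Lambda$, the truncation error and its gradient are negligible. Consequently
$$
\|\partial_tu_N+\operatorname{div}f(u_N)-\epsilon\Delta u_N\|_\infty\le C\epsilon m^2=o(1). \tag{3.3}
$$
The maximum principle now gives $\|u_N\|_\infty\le\|u_0\|_\infty+o(1)<M$. Hence the maximal interval is the whole time interval. ∎

The operator $\mathcal M_b$ does not preserve positivity. It does, however, respect exponential barriers whose steepness is a small multiple of $\Lambda$.

**Lemma 3.2.** *Given $L,c_0>0$, there is a $c_1>0$ such that the following holds for $\lambda=c_1\Lambda$ and large $N$. Let $E$ be smooth and $\psi$ continuous on $\mathbb T^d\times[0,T]$, with $|E|$, $|\psi|$ and the Lipschitz constant of $\psi$ in $x$ at most $L$. Suppose that*

*(i) $|E(x,0)|\le Le^{-c_0\Lambda}$ wherever $\psi(x,0)<0$;*

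*(ii) near each point with $t>0$, $\psi<0$ and $E\ne0$ the function $\psi$ is smooth, and at that point, for some vector $b$,*
$$
\operatorname{sgn}(E)\,\mathcal M_bE\le L|E|+Le^{-c_0\Lambda},\qquad \mathcal L_b\psi\ge(L+2)/\lambda .
$$
*Then $|E|\le2Le^{\lambda\psi}$.*

*Proof.* Put $\Psi=2Le^{\lambda\psi}$. If $c_1L\le c_0$ then $\Psi\ge2Le^{-c_0\Lambda}$. Thus $|E|<\Psi$ at $t=0$, and also wherever $\psi\ge0$. Suppose that $|E|=\Psi$ for the first time at $(x,t)$. Then (ii) applies, and at this point
$$
\operatorname{sgn}(E)\,\mathcal L_bE\ge\mathcal L_b\Psi=\big(\lambda\mathcal L_b\psi-\epsilon\lambda^2|\nabla\psi|^2\big)\Psi\ge(L+2-o(1))\Psi .
$$
Since $\Lambda\le m^\alpha$, we have $\lambda L|y|\le Cc_1L(m|y|)^\alpha$ on $[-\pi,\pi]^d$. For small $c_1$, (2.2) gives
$$
|\epsilon\Delta RE(x,t)|\le\epsilon\Psi(x,t)\int|\Delta K(y)|e^{\lambda L|y|}\,dy\le C\epsilon m^2\Psi(x,t).
$$
Hence $\operatorname{sgn}(E)\mathcal M_bE\ge(L+2-o(1))\Psi$. But (ii) bounds the same quantity by $(L+\frac12)\Psi$, a contradiction. ∎

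Until Section 6 we take $d=1$, $\inf f''>0$ and $u_0\in\mathcal G$. After translating $u$, we may assume that $u_0=H_0'$ with $H_0$ periodic. Then $u=H_x$, where $H$ is given by the Hopf–Lax formula
$$
H(x,t)=\min_y\Big\{H_0(y)+tf^*\Big(\frac{x-y}t\Big)\Big\} \tag{3.4}
$$
and $f^*$ is the Legendre transform. The function $H$ is Lipschitz and satisfies $H_t+f(H_x)=0$ almost everywhere [11, Ch. 3].

We call a minimizer in (3.4) a *foot* of $(x,t)$. The foot of $(x,0)$ is $x$. Feet are monotone in $x$ and satisfy $x=X_t(y):=y+tf'(u_0(y))$. A foot is *nondegenerate* if $X_t'(y)>0$.

The computed potential $V$ is defined by $V_x=u_N$, $V(\cdot,0)=RH_0$ and $V_t+\mathcal F_Nf(u_N)=\epsilon(I-R)V_{xx}$. By Lemma 3.1,
$$
\mathcal N[V]:=V_t+f(V_x)-\epsilon(I-R)V_{xx}\approx0 . \tag{3.5}
$$
The solution of $W_t+f(W_x)=\epsilon W_{xx}$ with data $H_0$ is within $C\sqrt\epsilon$ of $H$ [7]. As $|\epsilon RV_{xx}|\le C\epsilon m\le C\sqrt\epsilon$, comparison with that solution gives
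$$
\|V-H\|_\infty\le C\sqrt\epsilon . \tag{3.6}
$$

We come to the key estimate. Given a periodic Lipschitz function $\chi\ge0$, let $H^\chi$ be defined by (3.4) with data $H_0+\chi$, and set
$$
G=H^\chi-H\ge0 .
$$
Then $G$ is continuous, and $G(x,t)>0$ if and only if $\chi$ is positive at every foot of $(x,t)$.

**Theorem 3.3.** *Let $H$ be given by (3.4) with any periodic Lipschitz data, and let $G$ be as above. Let $V_1,V_2$ be smooth periodic functions, bounded and Lipschitz in $x$ uniformly in $N$, with*
$$
|\min(V_1,V_2)-H|\le C\sqrt\epsilon .
$$
*Suppose that $\mathcal N[V_1]\approx0$ and $\mathcal N[V_2]\approx0$ on $\{G>0\}$, and that $V_1(\cdot,0)\approx V_2(\cdot,0)$ on $\{\chi>0\}$. Then*
$$
|V_1-V_2|\le Ce^{-c\Lambda G}.
$$

*Proof.* We build the barrier out of the solutions themselves. Let $\Theta$ be a mollification of $H^\chi$ at scale $\sqrt\epsilon$, with a nonnegative kernel that averages over later times. By Jensen's inequality and the Lipschitz bound,
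$$
\Theta_t+f(\Theta_x)\le0,\qquad |\Theta-H^\chi|+|\epsilon\Theta_{xx}|\le C\sqrt\epsilon .
$$
Put $E=V_1-V_2$, $W=\min(V_1,V_2)$ and
$$
\psi=W-\Theta+(L+3)(1+t)/\lambda,
$$
where $L$ is a sufficiently large constant and $\lambda$ is given by Lemma 3.2. Since $\lambda\sqrt\epsilon\to0$, we have $-G\le\psi\le-G+C/\lambda$. In particular $\{\psi<0\}\subseteq\{G>0\}$, which gives hypothesis (i).

Consider a point with $\psi<0$ and, say, $E>0$. Nearby $W=V_2$, so $\psi$ is smooth. Take $b=f'(W_x)$. By convexity,
$$
\mathcal M_bE=\mathcal N[V_1]-\mathcal N[V_2]-\big[f(W_x+E_x)-f(W_x)-bE_x\big]\le Ce^{-c\Lambda}.
$$
Also $W_t-\epsilon W_{xx}=-f(W_x)+O(\sqrt\epsilon)$. Using convexity again,
$$
\mathcal L_b\psi\ge\big[f(\Theta_x)-f(W_x)-b(\Theta_x-W_x)\big]-C\sqrt\epsilon+\frac{L+3}\lambda\ge\frac{L+2}\lambda .
$$
The case $E<0$ is symmetric, and Lemma 3.2 gives the result. ∎

Theorem 3.3 requires no smoothness of $H$ and no knowledge of the numerical shock profile. It therefore compares two computed solutions even inside a shock layer. It also compares a computed solution with the exact one.

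**Corollary 3.4.** *(i) We have $V\approx H$ and $u_N\approx u$ on every compact set of points $(x,t)$ that have a unique foot, provided this foot is nondegenerate.*

*(ii) Suppose that all feet at time $T$ are nondegenerate. Then $u(\cdot,T)$ has finitely many shocks, and each of its smooth pieces extends, in the class $\mathcal G$, beyond its endpoints. If $D(x)$ is the distance to the nearest shock, then*
$$
|V-H|(x,T)\le Ce^{-c\Lambda D(x)},\qquad |u_N-u|(x,T)\le CNe^{-c\Lambda D(x)} . \tag{3.7}
$$

*Proof.* Let $J$ be a short compact interval on which $X_T'>0$. The characteristics from a neighbourhood of $J$ do not cross up to time $T$. They fill a tube, on which they define a classical solution $H_J\in\mathcal G$. Its value is the expression in (3.4) evaluated at the starting point $y$ of the characteristic. Thus $H_J\ge H$, with equality when $y$ is a foot.

Using a cutoff, interpolate between $H_J$ and the constant $\max H$. This gives a periodic $V_2\in\mathcal G$ with $V_2\ge H$ that equals $H_J$ on the tube over $J$. Let $\chi$ be positive exactly on the interior of $J$. On $\{G>0\}$ we have $V_2=H_J=H$, so Theorem 3.3 with $V_1=V$ yields
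$$
|V-H|\le Ce^{-c\Lambda G}.
$$
To prove (i), centre $J$ at the foot of a given point, and take $T$ slightly beyond the time of that point. Then $G\ge c$ nearby.

In case (ii), each point $s$ has finitely many feet. Near $s$, the function $H(\cdot,T)$ is the minimum of the corresponding branches $H_J$, and these have distinct slopes at $s$. This gives the stated structure.

Now let $s$ be a shock, and centre $J$ at its largest foot, whose branch has the smallest slope. Take $x>s$ close to $s$, and consider the minimization defining $H^\chi(x,T)$. Points $y$ near the largest foot exceed $H(x,T)$ by a fixed amount, because of $\chi$. So do points away from all the feet. Points near any other foot exceed it by at least $c(x-s)$, because the slopes differ. Hence $G(x,T)\ge c(x-s)$. The left side is symmetric, and the first bound in (3.7) follows.

The bounds for $u_N-u$ follow from fact 3 of Section 2, since $|\partial_xu_N|\le CN$. In (ii) we apply it on an interval leading away from the nearest shock. ∎

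## 4 An impossibility theorem for systems

Consider the system
$$
u_t+\big(\tfrac12u^2\big)_x=0,\qquad \rho_t+\big((u+2)\rho\big)_x=0 . \tag{4.1}
$$
It is strictly hyperbolic, with speeds $u$ and $u+2$. On any bounded set of states it has the strictly convex entropy $\rho^2e^{u/2}+Cu^2$. The first equation models a sound wave, and the second a tracer carried by the gas. Thus (4.1) is a simple analogue of the shock–entropy wave test of Shu & Osher [22].

Write $\mathbf u=(u,\rho)$. A *post-processor* is any mapping $\phi_N$ from trigonometric polynomials of degree $N$ to $L^1$. It may be nonlinear, and it may depend on the equation, on $T$ and on the parameters of the scheme. We say that it has *error* $e_N$ and *amplification* $\kappa_N$ on a set $\mathcal C$ of initial data if
$$
\|\phi_N(\mathbf u_N(T)+h)-\mathbf u(T)\|_{L^1}\le e_N+\kappa_N\|h\|_{L^2} \tag{4.2}
$$
for all data in $\mathcal C$ and all trigonometric polynomials $h$ of degree $N$ with $\|h\|_{L^2}\le1/N$. For instance, $\kappa_N$ may be taken to be the Lipschitz constant of $\phi_N$. Some such condition is needed to make the question meaningful, since in exact arithmetic (2.1) can be run backwards to its initial data.

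**Theorem 4.1.** *There are a time $T$, a bounded set $\mathcal C\subset\mathcal G\times\mathcal G$ of initial data for (4.1), and a constant $c>0$ with the following properties. For all data in $\mathcal C$, the solution $\mathbf u(T)$ has a single shock, at $x=0$, and is otherwise uniformly of class $\mathcal G$. For all large $N$, every post-processor satisfying (4.2) on $\mathcal C$ obeys*
$$
e_N+\kappa_N\,e^{-cN^\gamma}\ge cN^{-\theta}.
$$
*In particular, if $e_N=o(N^{-\theta})$, then $\kappa_N\ge e^{c'N^\gamma}$ for some $c'>0$ and all large $N$.*

*Proof.* The plan is to send a pulse of tracer through a numerical shock. It emerges smooth but slightly late. We then produce the same output from a second history, in which the pulse passes before the shock has formed.

Multiplying $x$ and $t$ by a common factor preserves (4.1). It changes $\epsilon$ and $m$ by constant factors, which does not affect Section 3. We may therefore take the period to be $400$, and we continue to write $\epsilon$ for the viscosity. Let $T=31$, and work with $0\le t\le33$.

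*Step 1: two histories of one shock.* Choose odd functions $u_0^A,u_0^B\in\mathcal G$ that are nonincreasing on $[-150,150]$, and equal to each other and nondecreasing on $[150,250]$. We require
$$
u_0^A=-\operatorname{sgn}x\quad(\tfrac12\le|x|\le150),\qquad u_0^B=-\operatorname{sgn}x\quad(15\le|x|\le150),\qquad (u_0^B)'>-\tfrac1{14}.
$$
Normalize both potentials to equal $-|x|$ for $15\le|x|\le150$. They are even, and nonincreasing on $[0,150]$. For $|x|\le110$, formula (3.4) gives the following.

- We have $u^A=-\operatorname{sgn}x$ if $|x|>\frac12$ or $t>1$. The feet of these points satisfy $|y|=|x|+t$.
- The solution $u^B$ is classical everywhere up to $t=14$. Thereafter it equals $-1$ for $x>1$.

At $(0,T)$ the points $y=\pm31$ give the value $-31/2$ in (3.4), whereas points with $|y|\le15$ give at least $-15$. So the feet of $(0,T)$ are $\pm31$ in both histories. By monotonicity, no point at time $T$ has a foot in $(-31,31)$. Hence $u^A(T)=u^B(T)$, and this function has a single shock.

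Apply Theorem 3.3 to $V^A$ and $V^B$, with $H=\min(H^A,H^B)$ and with $\chi$ vanishing exactly on $[-16,16]$. Then $G(\cdot,T)\ge c$, and so
$$
u_N^A(T)\approx u_N^B(T)\quad\text{on the whole circle.} \tag{4.3}
$$

Until Step 5 we consider history $A$ only, and drop the superscript. Apply Theorem 3.3 to $V(x,t)$ and $V(x,t+s)+s/2$, where $0\le s\le1/N$, with $\chi$ positive exactly for $1<|y|<140$. The hypothesis at $t=0$ follows from Corollary 3.4(i), since $H=-|x|-t/2$ there. The constants are uniform in $s$. Summing $O(N)$ such estimates, we find that the numerical shock is steady:
$$
V(x,t)+\tfrac t2\approx V(x,2)+1,\qquad u_N(x,t)\approx U(x),\qquad |x|\le100,\quad 2\le t\le32, \tag{4.4}
$$
where $U=\int_2^3u_N\,dt$.

*Step 2: the tracer equation.* Put $b=2+u_N$, so that $1-o(1)\le b\le3+o(1)$. Given $\rho_0$ in a bounded subset of $\mathcal G$, with primitive $Y_0$, define $Y$ by
$$
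Y_t+\mathcal F_N(bY_x)=\epsilon(I-R)Y_{xx},\qquad Y(\cdot,0)=RY_0 .
$$
Then $Y_x=\rho_N$. Here $Y$ is a fixed linear function, on which $R$ acts as the identity, plus a periodic function. Norms are taken over one period.

By Lemma 3.1, $b$ is bounded on the strip $|\operatorname{Im}x|\le\tau$. Apply the Duhamel estimate (3.2) to the linear equation for $\rho_N$. After decreasing the constant in $\tau$, its right-hand side is at most $\frac12\sup|z|$. Together with Bernstein's inequality, this bounds $\rho_N$ on the strip by $CN(1+\sup|Y|)$. Therefore $|\mathcal M_bY|\le Ce^{-c\Lambda}(1+\sup|Y|)$. Applying (3.1) to the periodic part of $Y$, we obtain
$$
|Y|\le C,\qquad \mathcal M_bY\approx0 . \tag{4.5}
$$
The same holds in history $B$.

We also need a propagation principle. Let $v\le1$, and let $\mathcal T=\{x_1+3t<x<x_2+vt\}$, where $x_2-x_1<400$.

> If $E$ is periodic and uniformly bounded, and $E(\cdot,0)$ and $\mathcal M_bE$ are negligible on compact subsets of $\mathcal T$, then so is $E$.

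To see this, fix a small $\eta>0$. Put $\ell_1=x_1+(3+\eta)t-x$ and $\ell_2=x-x_2-(v-\eta)t$. On $\mathcal T$ let
$$
\psi=\eta+\min\big\{0,\ \eta\log(e^{\ell_1/\eta}+e^{\ell_2/\eta})\big\},
$$
and let $\psi=\eta$ on the rest of the circle. Where $\psi<0$ we have $\mathcal L_b\psi\ge\eta-o(1)$, so Lemma 3.2 applies. The sets $\{\psi\le-\eta\}$ exhaust $\mathcal T$ as $\eta\to0$, which proves the principle.

Now let $\rho_0$ have mass one and support in $[-11,-9]$, with $Y_0(-11)=0$. Define the wedge
$$
\Sigma=\{-11+t\le x\le-9+3t\}.
$$
Apply the principle to $Y-Y_0(x-2t)$ on $\{-9+3t<x<389+t\}$. At any fixed distance from $\Sigma$ it gives
$$
Y\approx0\ \text{ to the left of }\Sigma,\qquad Y\approx1\ \text{ to the right of }\Sigma,\qquad \rho_N\approx0. \tag{4.6}
$$
Next apply it to $Y-Y_0(x-3t)$ on $\{-100+3t<x<-\frac12\}$, where $b\approx3$ on compact subsets. If $Y^{\rm ex}$ denotes the exact tracer potential, this gives
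$$
Y(-1,t)\approx Y^{\rm ex}(-1,t),\qquad t\le14 . \tag{4.7}
$$

*Step 3: the transmitted pulse is smooth.* Take $\rho_1,\zeta\in\mathcal G$ of mass one, supported in $[-11,-10]$ and $[0,\frac13]$ respectively. We now fix
$$
\rho_0(x)=\int\zeta(s)\,\rho_1(x-3s)\,ds .
$$
Let $Y^s$ be the computed potential for the data $\rho_1(\cdot-3s)$. By linearity, $Y=\int\zeta(s)Y^s\,ds$. We use (3.1) three times.

First, $b\approx3$ on the support of $\rho_1(x-3t)$ for $t\le\frac13$. Hence $Y^0(\cdot,s)\approx Y^s(\cdot,0)$.

Second, $b(x,t+s)\approx b(x,t)$ whenever $x$ is within $\frac12$ of the section of $\Sigma$ at time $t+s$. This follows from (4.4) if $t\ge2$, and from Corollary 3.4(i) if $t<2$. At all other points $Y^0_x(x,t+s)\approx0$ by (4.6). Thus $\mathcal M_b[Y^0(x,t+s)]\approx0$, and so $Y^s(\cdot,T)\approx Y^0(\cdot,T+s)$.

Third, $b\approx1$ near $\Sigma$ for $t\ge T$. Hence $Y^0(\cdot,T+s)\approx e^{s\mathcal A}Y^0(\cdot,T)$, where $\mathcal A=-\partial_x+\epsilon(I-R)\partial_x^2$.

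These estimates are uniform in $s$. Integrating in $s$ and differentiating in $x$ gives
$$
\rho_N(T)\approx\sigma:=\int\zeta(s)\,e^{s\mathcal A}\,Y^0_x(\cdot,T)\,ds .
$$
Repeated integration by parts shows that $|\int\zeta(s)e^{-s(ik+\mu)}ds|\le Ce^{-c|k|^\alpha}$, uniformly in $\mu\ge0$. By (4.5), the Fourier coefficients of $Y^0_x$ are $O(1+|k|)$. Hence $\sigma$ lies in a bounded subset of $\mathcal G$ that is independent of $N$.

Multiply $\sigma$ by a fixed cutoff in $\mathcal G$ that equals one near $[20,84]$. In view of (4.6), we obtain functions $\sigma_N$ with
$$
\rho_N(T)\approx\sigma_N,\qquad \operatorname{supp}\sigma_N\subseteq[19,85],\qquad \{\sigma_N\}\text{ bounded in }\mathcal G . \tag{4.8}
$$

*Step 4: the transmitted pulse is late.* Let $r=\int_2^{14}\rho_N\,dt$. Integrate (3.5) over $2\le t\le3$ and (4.5) over $2\le t\le14$. By (4.4) and (4.6), on $|x|\le2$ we have
$$
\epsilon U'\approx\tfrac12(U^2-1)+\epsilon RU',\qquad \epsilon r'\approx(2+U)r-1+\epsilon Rr' .
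$$
Without the terms containing $R$, these equations have the solution
$$
U_*=-\tanh\frac x{2\epsilon},\qquad r_*=\frac{7-4U_*+U_*^2}{12}.
$$
The differences $p=U-U_*$ and $q=r-r_*$ satisfy
$$
\epsilon p'\approx(U_*+\tfrac12p)\,p+\epsilon RU',\qquad \epsilon q'\approx(2+U)\,q+r_*p+\epsilon Rr' . \tag{4.9}
$$

The scheme preserves oddness, so $p(0)=0$. Also $|\epsilon RU'|\le C\epsilon m$. While $|p|\le\frac12$, the propagator of the first equation from $x'$ to $x\ge x'\ge0$ is at most $Ce^{-3(x-x')/(4\epsilon)}$. By continuity and oddness, $p=O(\epsilon m)$ on $[-2,2]$.

The second equation is stable for decreasing $x$, because $2+U\ge\frac12$. By (4.5), $|r|\le CN$ and $|\epsilon Rr'|\le C\epsilon m^2$. Integrating from $x=2$ shows that $q=o(1)$ for $|x|\le\frac74$. Then (2.2) improves the forcing to $\epsilon Rr'=O(\epsilon m)$ for $|x|\le\frac32$. A second integration gives $q=O(\epsilon m)$ for $|x|\le\frac54$.

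The limits of $(U_*,r_*)$ are $(1,\frac13)$ on the left and $(-1,1)$ on the right. The kernel $K$ is even, and its width $1/m$ is much larger than $\epsilon$. Hence, uniformly for $a\in[\frac34,1]$, the values of $(RU,Rr)$ at $x=-1,0,a$ tend to
$$
(1,\tfrac13),\qquad(0,\tfrac23),\qquad(-1,1)
$$
respectively.

Now integrate (4.9) over $(-1,0)$ and over $(0,a)$. The left-hand sides contribute $O(\epsilon^2m)$, as does replacing $U_*$ and $r_*$ by their limits. The quadratic terms contribute $O(\epsilon^2m^2)$. All of these are $o(\epsilon)$. Up to $o(\epsilon)$ we therefore have
$$
\int_{-1}^0p=\epsilon,\qquad \int_0^ap=-\epsilon,\qquad 3\int_{-1}^0q+\frac13\int_{-1}^0p=-\frac\epsilon3,\qquad \int_0^aq+\int_0^ap=-\frac\epsilon3 .
$$
Thus $\int_{-1}^aq=(-\frac29+\frac23)\epsilon+o(\epsilon)=\frac49\epsilon+o(\epsilon)$.

The exact counterpart of $r$ is $r^{\rm ex}=1/(2+u)=(8-4u)/12$, with $u=-\operatorname{sgn}x$. Since $U_*-u$ is odd,
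$$
\int_{-1}^a(r_*-r^{\rm ex})=\frac1{12}\int_{\mathbb R}(U_*^2-1)+o(\epsilon)=-\frac\epsilon3+o(\epsilon).
$$
Set $E=Y-Y^{\rm ex}$. Adding the last two results and using (4.7), we find
$$
\int_2^{14}E(a,t)\,dt=\frac\epsilon9+o(\epsilon),\qquad \tfrac34\le a\le1 . \tag{4.10}
$$

It remains to carry this delay to time $T$. Let $\Phi\in\mathcal G$ be supported in $[\frac34,95]$ and equal to one on $[1,90]$. On its support $b\approx1$ and $Y^{\rm ex}_t+Y^{\rm ex}_x=0$. Since $(I-R)\Phi'\approx0$, it follows from (4.5) that
$$
\frac d{dt}\int\Phi E\,dx\approx\int\Phi'E\,dx .
$$
By (4.6), $E$ is negligible on $\operatorname{supp}\Phi$ at $t=2$, on $[\frac34,1]$ for $t\ge14$, and on $[90,95]$ for $t\le T$. Hence (4.10) gives $\int\Phi E(T)\,dx=\epsilon/9+o(\epsilon)$. As $E(0,T)\approx0$ and $E_x=\rho_N-\rho$, we conclude that
$$
\|\rho_N^A(T)-\rho^A(T)\|_{L^1}\ge c\epsilon . \tag{4.11}
$$

*Step 5: the second history.* Solve the exact tracer equation backwards in history $B$, starting from $\rho^B(T)=\sigma_N$. For $14\le t\le T$ the support lies in $[t-12,t+54]$, where $u^B=-1$. For $t\le14$ the velocity is of class $\mathcal G$ everywhere. The exact potential is constant along characteristics, so $\rho^B$ is bounded in $\mathcal G$, uniformly in $t$ and $N$. Let $\rho_0^B$ be its initial value.

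The support of $\rho^B$ lies in a fixed compact set on which $u_N^B\approx u^B$, by Corollary 3.4(i). The exact potential therefore satisfies the second relation in (4.5), with $b=2+u_N^B$. By (3.1) and (4.8),
$$
\rho_N^B(T)\approx\rho^B(T)=\sigma_N\approx\rho_N^A(T). \tag{4.12}
$$

Let $\mathcal C$ consist of $(u_0^A,\rho_0)$ and the pairs $(u_0^B,\rho_0^B)$ for all large $N$. By (4.3) and (4.12), the difference $h=\mathbf u_N^B(T)-\mathbf u_N^A(T)$ is negligible. Apply (4.2) to history $A$ with this perturbation, and to history $B$ with none. The two inputs to $\phi_N$ coincide, so (4.11) gives
$$
c\epsilon\le\|\mathbf u^A(T)-\mathbf u^B(T)\|_{L^1}\le2e_N+C\kappa_Ne^{-c\Lambda},
$$
as required. ∎

The two exact solutions in this proof differ only where both are smooth, far from the shock. Knowing the shock position is therefore of no help, and neither is a better filter or reconstruction basis. The tracer carries an error that depends on the history of the shock, and by (4.3) the computed shock has forgotten that history.

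## 5 Least squares reconstruction for a scalar law

We now show that there is no such barrier for a single convex law. Call $T$ *nondegenerate* if all feet at time $T$ are nondegenerate.

For nonconstant analytic data this excludes only finitely many times. Indeed, $X_T-x$ changes sign from negative to positive at a foot, so a degenerate foot satisfies $X_T'=X_T''=0$. It is then one of the finitely many zeros of $(f'\circ u_0)''$, and $T=-1/(f'\circ u_0)'(y)$.

Given a trigonometric polynomial $v$, put $n=\lfloor\Lambda^{1/3}\rfloor$ and $\delta=n^{-2}$. Define $\phi_N(v)$ in three stages.

1. Mark the points $x$ at which the means of $v$ over $[x-1/\Lambda,x]$ and $[x,x+1/\Lambda]$ differ by more than $1/\log N$. Choose a maximal set of marked points $a_j$ that are more than $2/\Lambda$ apart, in cyclic order. If no point is marked, return $v$.
2. Let $p_j$ be the best $L^2$ approximation to $v$ on $I_j=[a_j+\delta,a_{j+1}-\delta]$ by an algebraic polynomial of degree $n$.
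3. Let $b_j$ be the midpoint of $I_j$. Find $\tilde s_j\in[a_j-\delta,a_j+\delta]$ such that
$$
\int_{b_{j-1}}^{\tilde s_j}p_{j-1}+\int_{\tilde s_j}^{b_j}p_j=\int_{b_{j-1}}^{b_j}v, \tag{5.1}
$$
and set $\phi_N(v)=p_j$ on $(\tilde s_j,\tilde s_{j+1})$.

If a stage cannot be carried out, return $v$. Locating a shock by conservation, as in (5.1), is the idea of Harten's subcell resolution [15].

**Theorem 5.1.** *Let $d=1$, $\inf f''>0$ and $u_0\in\mathcal G$, and let $T$ be nondegenerate. For large $N$ and $\|h\|_{L^2}\le1/N$,*
$$
\|\phi_N(u_N(T)+h)-u(T)\|_{L^1}\le C\big(e^{-cN^{\alpha\gamma/3}}+\|h\|_{L^2}\big).
$$
*The same bound holds for the error in each shock position. If $h=0$, it also holds for the uniform error in each smooth piece, up to the shocks.*

*Proof.* Write $v=u_N(T)+h$ and $\mathcal E=e^{-cn^\alpha}+\|h\|_{L^2}$. Let $s_j$ be the shocks of $u(T)$, and let $u_j$ be its extended smooth pieces.

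By (3.6), the means of $v$ in stage 1 differ from those of $u(T)$ by $O(\Lambda\sqrt\epsilon)$, which is a negative power of $N$. So every shock is marked, and every marked point is within $1/\Lambda$ of a shock. If there are no shocks, Corollary 3.4(i) finishes the proof. Otherwise there is exactly one $a_j$ for each $s_j$, and $|a_j-s_j|\le1/\Lambda\le\delta/2$.

By (3.7), on $I_j$ we have $|u_N-u_j|\le CNe^{-c\Lambda\delta}\le CNe^{-cn}$. Since $u_j\in\mathcal G$, there is a polynomial $\pi_j$ of degree $n$ within $Ce^{-cn^\alpha}$ of $u_j$ on a fixed neighbourhood of $[s_j,s_{j+1}]$. Hence
$$
\|p_j-\pi_j\|_{L^2(I_j)}\le\|v-\pi_j\|_{L^2(I_j)}\le C\mathcal E .
$$

On polynomials of degree $n$, differentiation has norm $O(n^2)$ in $L^2(I_j)$ by Markov's inequality. By Taylor's formula, translation by $\pm2\delta$ then has norm at most $e^{Cn^2\delta}=O(1)$. Therefore, on $I_j^+=[a_j-\delta,a_{j+1}+\delta]$,
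$$
\|p_j-u_j\|_{L^2(I_j^+)}\le C\mathcal E,\qquad \|p_j-u_j\|_{L^\infty(I_j^+)}\le Cn\mathcal E=o(1).
$$
The second bound uses Nikolskii's inequality. When $h=0$, its factor $n$ is absorbed by decreasing $c$.

By the first estimate in (3.7), the integrals of $v$ and $u(T)$ over $[b_{j-1},b_j]$ differ by $O(\mathcal E)$. Thus the true position $s_j$ satisfies (5.1) up to $O(\mathcal E)$. The derivative of the left side of (5.1) is $p_{j-1}-p_j$, which is at least half the jump on $[a_j-\delta,a_j+\delta]$. Since $\mathcal E=o(\delta)$, there is a unique solution $\tilde s_j$, and $|\tilde s_j-s_j|\le C\mathcal E$. The $L^1$ bound follows. ∎

The constants depend on the Gevrey bounds for $u_0$ and on lower bounds for four quantities: $X_T'$ near the feet, the jumps, the distances between shocks, and the constant in the estimate for $G$ in Corollary 3.4. If no point has more than two feet, these lower bounds persist under small $C^1$ perturbations of $u_0$. Hence (4.2) holds with $\kappa_N=O(1)$ and superalgebraically small $e_N$ on every bounded subset of $\mathcal G$ that is sufficiently $C^1$-close to $u_0$.

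**Remark 5.2.** For analytic $u_0$, Gegenbauer reconstruction [13] gives the faster rate $e^{-cN^\gamma}$ when $h=0$. Scale $[a_j,a_{j+1}]$ to $[-1,1]$. Let $p_j$ now be the projection of $u_N(T)$ onto polynomials of degree $n$ with respect to the weight $w=(1-\xi^2)^{\mu n}$, where $0<\mu\le\frac12$.

On $|\xi|\le1-\mu^2$ we have $w\ge\mu^{2\mu n}$. Nikolskii's inequality on this interval and Chebyshev's bound outside it give
$$
\max_{|\xi|\le1+\mu^2}|p|\le(n+1)(e^3/\mu)^{\mu n}\|p\|_{L^2(w)}
$$
for every polynomial $p$ of degree $n$.

The pieces $u_j$ are now analytic, so $\pi_j$ can be chosen with error $Ce^{-c_0n}$. Split the integral at $|\xi|=1-\eta$, for a fixed $\eta>0$, and use (3.7) on the inner part. This gives
$$
\|p_j-\pi_j\|_{L^2(w)}\le C\big(e^{-c_0n}+(2\eta)^{\mu n/2}+Ne^{-c\eta\Lambda}\big).
$$
Choose first $\mu$, then $\eta$, and finally the ratio $n/\Lambda$ to be small constants. Then $p_j\approx u_j$ on a fixed neighbourhood of $[s_j,s_{j+1}]$, and (5.1) gives $\tilde s_j\approx s_j$ as before.

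## 6 Scalar laws in several dimensions

Finally, let $d$ be arbitrary, and let $f:\mathbb R\to\mathbb R^d$ be any real analytic flux. Call $(x_0,t_0)$ *regular* if it is the endpoint of a characteristic
$$
\xi(t)=y+tf'(u_0(y)),\qquad 0\le t\le t_0,
$$
in a neighbourhood of which the entropy solution $u$ is of class $\mathcal G$. Nothing is assumed about the singularities of $u$ elsewhere.

**Theorem 6.1.** *Let $u_0$ be continuous on $\mathbb T^d$. On every compact set of regular points,*
$$
|u_N-u|\le Ce^{-cN^\gamma}.
$$

There is no potential in this setting. To apply Lemma 3.2 we must first exclude narrow spikes in $u_N$, which convergence in $L^1$ would allow.

We use the following estimate of Silvestre [24]. Suppose that at each $v$ in a compact interval, the vector $(1,f'(v))$ and its derivatives up to some fixed order span $\mathbb R^{d+1}$. Then there is a $\nu>0$ such that, for every entropy solution $w$ and constant $k$ with values in that interval, and every space-time ball $B$ whose double lies in the domain of $w$,
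$$
\|(w-k)_+\|_{L^\infty(B)}\le C_B\|(w-k)_+\|_{L^1(2B)}^{\nu}. \tag{6.1}
$$

**Lemma 6.2.** *If $u_0$ is continuous and $u$ is continuous near a compact set $Z$, then $u_N\to u$ uniformly on $Z$.*

*Proof.* We prove the upper bound, the lower one being symmetric. Let $u^\delta$ be the entropy solution with data $u_0+\delta$. We claim that for each $\eta>0$ there is a $\delta>0$ such that $u^\delta\le u+2\eta$ almost everywhere near $Z$.

Near $t=0$ this follows from finite speed of propagation. Cover the rest of $Z$ by finitely many balls $B$ such that $u$ oscillates by less than $\eta$ on $2B$, and put $k=\sup_{2B}u$. Local $L^1$ contraction [8, Ch. 6] gives $\|(u^\delta-k)_+\|_{L^1(2B)}\le C\delta$. If the vectors $f''(v)$ span $\mathbb R^d$, then analyticity gives the hypothesis of (6.1), and the claim follows.

Suppose instead that they span a proper subspace $S$. In a frame moving with velocity $f'(0)$, the equation involves only derivatives along $S$, and the entropy solution is obtained by solving on each translate of $S$. The preceding argument applies on these slices, with uniform constants. If $S=\{0\}$ the equation is linear, and the claim is immediate.

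Let $\zeta_N=o(1)$ be the bound in (3.3), and let $w_N$ solve
$$
\partial_tw_N+\operatorname{div}f(w_N)=\epsilon\Delta w_N+\zeta_N,\qquad w_N(\cdot,0)=u_0+\delta .
$$
For a small fixed $r>0$ and large $N$, we have $u_N(x,0)\le w_N(x+y,0)$ whenever $|y|\le r$. By parabolic comparison this inequality persists in time. Hence $u_N(x,t)$ is at most the mean of $w_N(\cdot,t)$ over the ball of radius $r$ about $x$.

By $L^1$ contraction and the vanishing viscosity theorem [8, Ch. 6], $w_N\to u^\delta$ in $L^1$, uniformly in $t$. If $r$ is small enough, we obtain $u_N\le u+3\eta$ on $Z$ for all large $N$. ∎

*Proof of Theorem 6.1.* It suffices to work near one regular point. Extend its characteristic to a time $T$ slightly larger than $t_0$. Let $\tilde u\in\mathcal G$ be periodic and equal to $u$ on a tube around the characteristic. Put $E=u_N-\tilde u$ and $b=f'(u_N)$. On a smaller tube, $E(\cdot,0)\approx0$ by (2.2), and Lemma 3.1 gives
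$$
\mathcal M_bE\approx-\big(f'(u_N)-f'(u)\big)\cdot\nabla u=O(|E|).
$$

Let $g$ be smooth on $\mathbb T^d$, equal to $|x|^2$ near the origin and positive away from it. Set
$$
\psi=-1+\frac t{2T}+Ae^{Bt}g(x-\xi(t)).
$$
Here $B$ is twice the Lipschitz constant of $f'(u)$ on the tube, and $A$ is so large that $\{\psi\le0\}$ lies well inside the smaller tube. On this set, with $z=x-\xi(t)$,
$$
\big(\partial_t+f'(u)\cdot\nabla\big)\psi=\frac1{2T}+Ae^{Bt}\big(B|z|^2+2z\cdot(f'(u)-\dot\xi)\big)\ge\frac1{2T}.
$$
By Lemma 6.2, $\mathcal L_b\psi\ge1/(2T)-o(1)$ there. Lemma 3.2 now gives $|E|\le Ce^{c\Lambda\psi}$. Since $\psi\le-\frac14$ near $(x_0,t_0)$, the theorem follows. ∎

We close with the limits of these results. They concern the semidiscrete method (2.1) in the parameter range of Section 2, and we do not claim that the exponents are optimal. Theorem 4.1 applies to post-processing one computation at one time. It does not exclude methods that store the history of the shock or combine several viscosities. We expect the same barrier to hold for the Euler equations, but a proof would need a substitute for Theorem 3.3.
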